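\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{natbib}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Optimal lower confidence sequences for the context tree\\
of a stationary ergodic process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study one-sided inference for the context tree of a stationary ergodic
process on a finite alphabet $A$. We construct a lower confidence bound, with
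no restriction on its depth, that is valid at all sample sizes simultaneously
and is strongly consistent at every fixed level $\alpha$. For every ergodic
process and every node, it accumulates evidence at the best rate possible for
a valid bound. Under a regularity condition, it detects a sparse dependence of
information $I$ at depth $d$ once $nI$ exceeds
$\log(1/\alpha)+\log\log n+d\log|A|$ to first order, and we show that none of
the three constants can be lowered. Earlier bounds of unrestricted depth have
thresholds of order $\log n$. The deviation inequality behind the construction
also answers a question of Csisz\'ar, Shields and van Handel: with no upper
bound on the order $r$, the penalty $c|A|^r\log\log n$ gives a strongly
consistent Markov order estimator if $c>1/(|A|-1)$, and does not if
$c<1/(|A|-1)$.
\end{abstract}

\section{Introduction}

This paper asks how many observations of a stationary ergodic process are
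needed to assert, with a prescribed confidence, that a given string belongs to
its \emph{context tree}. Informally, the context tree records how far back one
must read each past before the law of the next symbol is determined. It is
reduced to the root for independent symbols, it is finite for Markov chains,
and it is infinite otherwise.

Context trees go back to \citet{rissanen}, and their statistical study to
\citet{bw}. Consistency of the Bayesian Information Criterion, whose penalty
is of order $\log n$, was proved by \citet{ct}, and the restriction on the
depth of the candidate trees was relaxed by \citet{garivier} and \citet{td}.
\citet{mw} gave universal tests, correct eventually almost surely, of whether
given strings determine the law of the next symbol.

Our starting point is the work of \citet{gl}, who formulated the problem of
confidence bounds under ergodicity alone. They showed that there is no
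non-trivial upper bound. Their main theorem states that a certain statistic is
a non-trivial lower bound at a fixed sample size, and a consistent estimator
for every summable Hamming metric. Their statistic is too narrowly calibrated:
its coverage for a fair coin tends to zero (Proposition~\ref{prop:gl}). Valid
lower bounds at a fixed sample size can be read from the overestimation
inequalities of \citet{garleo} and, for continuous kernels, of \citet{bo}.
When the depth is unrestricted, both use thresholds that are at least a
multiple of $\log(n^2/\alpha)$ on the scale of the log-likelihood.

There are also related results for a single hypothesis. Tests of independence
based on universal codes were given by \citet{ra} and, sequentially, by
\citet{rrlk}. For Markov chains on a known state space, \citet{sethi} obtained
sequential tests whose expected duration is optimal as $\alpha\to0$. These
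sequential tests also pay a term of order $\log n$.

Here we construct a lower bound that is valid for all sample sizes at once, is
strongly consistent, and is optimal in two senses. First, under every ergodic
law and at every node, it attains the best possible exponential rate. Second,
for weak or deep dependence it replaces $\log(n^2/\alpha)$ by
\[
\log(1/\alpha)+\log\log n+d\log|A|,
\]
where $d$ is the depth of the dependence, and we prove a matching converse.
The procedure is not told $d$ or the strength of the dependence.

The same method determines the minimal penalty for Markov order estimation.
\citet{finesso} showed that $\log\log n$ suffices when the order is bounded a
priori. Without a bound, \citet{cs} and \citet{csiszar} needed $\log n$, which
raised the question of whether this loss is necessary. \citet{vh} obtained
$\log\log n$ for orders up to a small multiple of $\log n$, and left the
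removal of this cutoff open; see \citet{gvh} for independent observations. We
remove the cutoff and find the sharp constant.

Section~\ref{sec:results} contains the definitions and the results on
confidence bounds. Section~\ref{sec:comp} describes the computation of the
bound and the application to order estimation. All proofs are in
Section~\ref{sec:proofs}.

\section{Definitions and results}\label{sec:results}

We first define context trees and the information carried by a node. We then
state the limits that every lower bound must obey, and finally construct a
bound that attains them. Logarithms are natural, $D(p\|q)$ is the
Kullback--Leibler divergence, and \emph{e.a.s.}\ means almost surely for all
sufficiently large $n$.

\subsection{Trees and context trees}

Let $A=\{0,\dots,m-1\}$ with $m\ge2$. Let $A^\star$ be the set of finite
strings, including the empty string $\lambda$. If $s=vw$ we say that $w$ is a
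\emph{suffix} of $s$, or that $s$ \emph{ends in} $w$. The strings $bw$,
$b\in A$, are the \emph{children} of $w$.

We identify a tree with its set of nodes. Thus a \emph{tree} is a subset of
$A^\star$ that contains $\lambda$ and all suffixes of its elements, and a node
is \emph{internal} if one of its children is in the tree. Trees are ordered by
inclusion. Given weights $\phi\colon A^\star\to[0,\infty)$, their Hamming
distance is $d_\phi(\tau,\tau')=\sum_{v\in\tau\triangle\tau'}\phi(v)$. A set
$S\subset A^\star$ is \emph{suffix-free} if none of its elements is a suffix
of another. We write $\bar S$ for the tree formed by all suffixes of elements
of $S$.

Let $\p$ be the set of stationary ergodic laws on $A^\Z$, and let $U\in\p$ be
the uniform i.i.d.\ law. For $P\in\p$ write $P(w)$ for the probability of the
string $w$, and $P(a|w)=P(wa)/P(w)$.

\begin{definition}
A string $w$ is a \emph{memory word} of $P$ if $P(w)>0$ and
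$P(\cdot|vw)=P(\cdot|w)$ whenever $P(vw)>0$. The \emph{context tree} of $P$ is
\[
\tau_P=\{\lambda\}\cup\{bw\colon b\in A,\ P(bw)>0,\ w\text{ is not a memory word}\}.
\]
\end{definition}

This is the set of nodes of the context tree of \citet{gl}. A string of
positive probability that ends in a memory word is itself a memory word, with
the same transition probabilities.

\subsection{The information carried by a node}

For $P(w)>0$ and $k\ge|w|$ put
\[
I^k_P(w)=\sum_{\substack{s\in A^k,\ P(s)>0\\ s\text{ ends in }w}}
P(s)\,D\bigl(P(\cdot|s)\,\|\,P(\cdot|w)\bigr),
\qquad I_P(w)=\lim_{k\to\infty}I^k_P(w).
\]
The sequence is nondecreasing by convexity, and it is bounded by $\log m$. We
have $I_P(w)>0$ exactly when $w$ is an internal node of $\tau_P$. For a finite
suffix-free set $S$ of strings of positive probability we also put
\[
J_P(S)=\min_q\sum_{s\in S}P(s)\,D\bigl(P(\cdot|s)\,\|\,q\bigr).
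\]
Here and below $q$ ranges over the probability distributions on $A$. The
minimum is attained at the weighted average of the $P(\cdot|s)$.

\subsection{Limits on lower confidence bounds}

\begin{definition}
Let $0<\alpha<1$. A tree-valued statistic $L_n=L_n(X_1^n)$ is a \emph{lower
confidence bound} of level $\alpha$ if $P(L_n\subseteq\tau_P)\ge1-\alpha$ for
all $P\in\p$. It is \emph{non-trivial} if
$\sup_{P\in\p}P(L_n\ne\{\lambda\})=1$. A sequence $(L_n)_{n\ge1}$ is a
\emph{lower confidence sequence} of level $\alpha$ if
\[
P(L_n\subseteq\tau_P\text{ for all }n\ge1)\ge1-\alpha\qquad\text{for all }P\in\p.
\]
\end{definition}

Let $N_n(s,a)$ be the number of occurrences of $sa$ in $X_1^n$, and let
$N_n(s)=\sum_aN_n(s,a)$. We call $s$ \emph{observed} if $N_n(s)>0$, and then
set $\hat p_n(a|s)=N_n(s,a)/N_n(s)$.

The statistic of \citet{gl}, which we denote by $\tilde T_n$, is the infimum
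of the trees $\tau_Q$ over all $Q\in\p$ such that
\begin{equation}\label{eq:gl}
N_n(w)\max_a|\hat p_n(a|w)-Q(a|w)|\le b_n
\quad\text{for every observed }w\notin\tau_Q,
\end{equation}
with $b_n=c\log_2n$. The following shows why a new construction is needed.

\begin{proposition}\label{prop:gl}
If $m=2$ and $b_n=o(\sqrt n)$, then $U(\tilde T_n\subseteq\tau_U)\to0$.
\end{proposition}

Hence Theorem~2.11 of that paper does not hold as stated (we refer to the
arXiv version). In the proof of its Lemma~4.3, the displayed computation
establishes the martingale property for the reciprocal of the process to which
Markov's inequality is then applied.

Our first converse says that no valid bound can certify a ramification at $w$
with a level that decays at an exponential rate larger than $I_P(w)$.

\begin{theorem}\label{thm:conv1}
Let $P\in\p$, $P(w)>0$ and $\gamma>I_P(w)$. For each $n$ let $L_n$ be a lower
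confidence bound of level $e^{-\gamma n}$. Then, $P$-e.a.s., $w$ is not an
internal node of $L_n$.
\end{theorem}

The second converse concerns weak dependence at an unknown place. Let
$\sigma(0)=1$, $\sigma(1)=-1$ and $\sigma(a)=0$ for $a\ge2$. Given $d\ge0$,
$u\in A^d$ and an integer $l\ge1$, let $\delta=2^{-l}$ and let $P_{u,l}$ be
the stationary chain of order $d+1$ with
\[
P_{u,l}(a|bv)=\frac{1+\delta\,\sigma(a)\sigma(b)\one\{v=u\}}{m},
\qquad a,b\in A,\ v\in A^d.
\]
These probabilities also sum to one over $b$, so blocks of length $d+1$ are
uniformly distributed. It follows that
\begin{equation}\label{eq:Il}
I_l:=J_{P_{u,l}}(\{0u,1u\})=2m^{-d-2}\,\chi(\delta),
\end{equation}
where
\[
\chi(\delta)=(1+\delta)\log(1+\delta)+(1-\delta)\log(1-\delta)
=\sum_{k\ge1}\frac{\delta^{2k}}{k(2k-1)}.
\]
The number $I_l$ is also the value of $I_{P_{u,l}}(w)$ at every suffix $w$ of
$u$.

\begin{theorem}\label{thm:conv2}
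Fix $0<\epsilon<1$. Let $K\to\infty$, let $d\ge0$ and $\alpha\in(0,1)$ depend
on $K$ in any way, and put
\[
H=\log(1/\alpha)+\log K+d\log m .
\]
For any lower confidence sequence $(L_n)$ of level $\alpha$, which may depend
on $K$,
\[
\frac1{Km^d}\sum_{u\in A^d}\ \sum_{l=K+1}^{2K}
P_{u,l}\bigl(L_n\ne\{\lambda\}\text{ for some }n\le(1-\epsilon)H/I_l\bigr)
\le\alpha+o(1).
\]
\end{theorem}

If $n$ is of order $H/I_l$ and $K<l\le2K$, then
$\log n=\log H+d\log m+2l\log2+O(1)$. Therefore
$\log\log n=\log K+O(\log H)$, and
\begin{equation}\label{eq:H}
\log(1/\alpha)+\log\log n+d\log m=(1+o(1))H .
\end{equation}
Any one of the three terms can be made to dominate the other two.

\subsection{An optimal lower confidence sequence}

For an integer $N\ge1$ let $\lg N=\lceil\log_2N\rceil$. Given $n$, put
$j=\lg n$ and $\eta_j=1/\log^2(j+4)$. For a nonempty suffix-free set $S$ of
observed strings define
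\begin{align}
\pen_n(S)&=\log\frac{j+4}{\eta_j}+|\bar S|\,(\eta_j+\log m)+\sum_{s\in S}\kappa_n(s),
\label{eq:pen}\\
\kappa_n(s)&=m\log\frac{12}{\sqrt{\eta_j}}+\log\frac2{\eta_j^2}
+2\log\bigl(2+j-\lg N_n(s)\bigr).\notag
\end{align}
The first term of \eqref{eq:pen} is $(1+o(1))\log\log n$. It is paid only
once, whatever the size of $S$, because the order of magnitude of each
$N_n(s)$ is described relative to that of $n$.

For an observed string $w$, the evidence against $w$ being a memory word is
\begin{equation}\label{eq:W}
W_n(w)=\inf_q\ \max_S\Bigl\{(1-\eta_j)\sum_{s\in S}N_n(s)\,
D\bigl(\hat p_n(\cdot|s)\,\|\,q\bigr)-\pen_n(S)\Bigr\},
\end{equation}
where $S$ ranges over the nonempty suffix-free sets of observed strings that
end in $w$. As in \citet{gl}, we ask whether a single distribution $q$ is
compatible with all extensions of $w$. Our estimator is
\[
T_n^\alpha=\{\lambda\}\cup
\{bw\colon b\in A,\ bw\text{ is observed},\ W_n(w)>\log(1/\alpha)\}.
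\]
It is a tree, since $W_n(w)\ge W_n(bw)$. The following is our main result.

\begin{theorem}\label{thm:main}
The estimators $T_n^\alpha$, $0<\alpha<1$, have the following properties.
\begin{enumerate}
\item[(i)] $(T_n^\alpha)_{n\ge1}$ is a lower confidence sequence of level
$\alpha$.
\item[(ii)] For every $P\in\p$ we have $T_n^\alpha\subseteq\tau_P$ e.a.s., and
each node of $\tau_P$ belongs to $T_n^\alpha$ e.a.s. Hence $T_n^\alpha=\tau_P$
e.a.s.\ if $\tau_P$ is finite, and $d_\phi(T_n^\alpha,\tau_P)\to0$ almost
surely whenever $\sum_{v\in\tau_P}\phi(v)<\infty$.
\item[(iii)] For every $P\in\p$ and every $w$ with $P(w)>0$,
\[
W_n(w)/n\to I_P(w)\qquad\text{almost surely.}
\]
\item[(iv)] Fix $\beta,\epsilon>0$ and consider a sequence of quadruples
$(P,S,n,\alpha)$. Suppose that $P\in\p$ satisfies $P(a|v)\ge\beta$ for all $a$
and $v$, and that $S$ is a nonempty suffix-free set of memory words of $P$, of
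bounded cardinality. Suppose also that
\begin{equation}\label{eq:lln}
\min_{s\in S}nP(s)\to\infty,\qquad
\max_{s\in S}\Bigl|\frac{N_n(s)}{nP(s)}-1\Bigr|\to0\ \text{ in probability.}
\end{equation}
If
\begin{equation}\label{eq:threshold}
nJ_P(S)\ge(1+\epsilon)\bigl\{\log(1/\alpha)+\log\log n+|\bar S|\log m\bigr\},
\end{equation}
then, with probability tending to one, all common suffixes of the strings in
$S$ are internal nodes of $T_n^\alpha$.
\item[(v)] In the setting of Theorem~\ref{thm:conv2}, with
$n=\lceil(1+\epsilon)H/I_l\rceil$, we have
$P_{u,l}(0u,1u\in T_n^\alpha)\to1$ uniformly in $u\in A^d$ and $K<l\le2K$.
\end{enumerate}
\end{theorem}

By (iii), if $\alpha=e^{-\gamma n}$ with $0<\gamma<I_P(w)$, then $w$ is
e.a.s.\ internal in $T_n^\alpha$. This matches Theorem~\ref{thm:conv1} at
every ergodic law. It also follows that the time at which $w$ becomes internal
is almost surely $(1+o(1))\log(1/\alpha)/I_P(w)$ as $\alpha\to0$. Part (v)
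matches Theorem~\ref{thm:conv2}.

The bound is also non-trivial as early as possible. The process that cycles
through the alphabet has $m$ trajectories and $I_P(\lambda)=\log m$. By (iii),
$T_n^\alpha$ is therefore non-trivial for all
$n\ge(1+o(1))\log(1/\alpha)/\log m$, as $\alpha\to0$. Conversely, if
$m^{-n}>\alpha$, validity under $U$ forces any bound to equal $\{\lambda\}$ on
every sample.

\citet{gl} work with irreducible trees. Such a tree is obtained from
$T_n^\alpha$ by repeatedly deleting the leaves, other than the root, that have
no sibling. This preserves (i) and (ii), because every node $v\ne\lambda$ of
$\tau_P$ is a suffix of a node that has a sibling in $\tau_P$.

\section{Computation and application}\label{sec:comp}

\subsection{Computing the lower confidence sequence}

The maximum in \eqref{eq:W} can be found by a recursion of the kind used by
\citet{ct}. Let $C_n(v)$ be the set of observed children of $v$. Starting from
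the longest observed strings, define
\[
V_q(v)=-(\eta_j+\log m)+\max\Bigl\{(1-\eta_j)N_n(v)D\bigl(\hat p_n(\cdot|v)\|q\bigr)
-\kappa_n(v),\ \max_{\emptyset\ne C\subseteq C_n(v)}\sum_{v'\in C}V_q(v')\Bigr\},
\]
where an empty maximum is $-\infty$.

\begin{proposition}\label{prop:comp}
For every observed $w$, the function $q\mapsto V_q(w)$ is convex and can be
evaluated from the counts in $O(mn^2)$ operations. Moreover,
\[
W_n(w)=\inf_qV_q(w)-|w|(\eta_j+\log m)-\log\frac{j+4}{\eta_j}.
\]
\end{proposition}

The tree $T_n^\alpha$ is thus grown from the root. At each node $w$ one solves
a convex problem in $m-1$ variables, and adds $C_n(w)$ if
$W_n(w)>\log(1/\alpha)$. To test the hypothesis $\tau_P\subseteq\tau_0$, one
rejects as soon as $T_n^\alpha\not\subseteq\tau_0$. By
Theorem~\ref{thm:main}, this sequential test has level $\alpha$ and has power
one against every ergodic alternative.

\subsection{The minimal penalty for Markov order estimation}

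A law $P\in\p$ is Markov of order $r^*$ if $r^*$ is the least $r$ such that
all strings of length $r$ and positive probability are memory words. Periodic
chains and zero transition probabilities are allowed. The maximal
log-likelihood of order $r$ is
\[
\ell_n(r)=\sum_{s\in A^r}\sum_{a\in A}N_n(s,a)\log\hat p_n(a|s),
\]
where terms with zero count are omitted. For $c>0$ and $n\ge3$, let
$\hat r_n^c$ be any maximizer of $\ell_n(r)-c\,m^r\log\log n$ over \emph{all}
$r\ge0$.

\begin{theorem}\label{thm:order}
If $c>1/(m-1)$, then $\hat r_n^c=r^*$ e.a.s.\ for every $P\in\p$ that is
Markov of finite order $r^*$. If $c<1/(m-1)$, then under $U$ almost surely
$\hat r_n^c\ne0$ for infinitely many $n$.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:gl}]
If an i.i.d.\ law satisfies \eqref{eq:gl}, then taking $w=0$ and $w=1$ gives
\[
|\hat p_n(1|0)-\hat p_n(1|1)|\le b_n/N_n(0)+b_n/N_n(1).
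\]
Under $U$ the right side is almost surely $o(n^{-1/2})$. By the central limit
theorem for Markov chains, $\sqrt n\,(\hat p_n(1|0)-\hat p_n(1|1))$ is
asymptotically standard normal. So, with probability tending to one, no
i.i.d.\ law satisfies \eqref{eq:gl}. Every other $Q\in\p$ has
$\{\lambda,0,1\}\subseteq\tau_Q$. On this event
$\{\lambda,0,1\}\subseteq\tilde T_n$, whereas $\tau_U=\{\lambda\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv1}]
We use the classical change of measure for exact slopes \citep{bahadur}. Take
$k>|w|$ and $0<\beta<1$. For $s\in A^k$ let $R(\cdot|s)=P(\cdot|w)$ if $s$
ends in $w$. Otherwise let $R(\cdot|s)$ be $P(\cdot|s)$ if $P(s)>0$, and
uniform if $P(s)=0$. Let $Q$ be the stationary Markov chain with transition
probabilities $(1-\beta)R(a|s)+\beta/m$. Then $Q\in\p$, and $w$ is a memory
word of $Q$.

Let $h_k$ be the conditional entropy of $X_0$ given $X_{-k}^{-1}$ under $P$,
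and let $h=\lim h_k$. By the Shannon--McMillan--Breiman theorem and the
ergodic theorem, $P$-almost surely,
\[
\frac1n\log\frac{P(X_1^n)}{Q(X_1^n)}\ \longrightarrow\
-h-\sum_{s\in A^k}\sum_{a\in A}P(sa)\log Q(a|s)
\le h_k-h+I_P^k(w)-\log(1-\beta).
\]
Fix $\gamma'\in(I_P(w),\gamma)$, and choose $k$ and $\beta$ so that the right
side is less than $\gamma'$. Then the event
$G_n=\{P(X_1^n)\le e^{\gamma'n}Q(X_1^n)\}$ holds $P$-e.a.s. Let $F_n$ be the
event that $w$ is internal in $L_n$. Since $w$ is not internal in $\tau_Q$,
\[
P(F_n\cap G_n)\le e^{\gamma'n}Q(F_n)\le e^{-(\gamma-\gamma')n}.
\]
The Borel--Cantelli lemma finishes the proof.
\end{proof}

For Theorem~\ref{thm:conv2} we need a law of large numbers that is uniform in
the depth. Its proof adapts the pattern martingale of \citet{li}.

\begin{lemma}\label{lem:count}
Let $r=d+1$, $v\in\{0u,1u\}$, $n\ge r$ and $\mu=nm^{-r}$. Under $P_{u,l}$,
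\[
\E|N_n(v)-\mu|\le3+4\sqrt\mu+4\delta\mu .
\]
\end{lemma}

\begin{proof}
For $t\ge r$ let $g_t=\sum_{k=1}^rm^{k-r}\one\{X_{t-k+1}^t=v_1^k\}$. Then
$0\le g_t\le2$. Since blocks of length at most $r$ are uniform,
$\|g_t\|_2\le\sum_{k=1}^rm^{k/2-r}\le4m^{-r/2}$. We have
\[
\E(g_{t+1}|X_1^t)=g_t+m^{-r}-\one\{X_{t-r+1}^t=v\}+e_t,
\qquad |e_t|\le2\delta\,\one\{X_{t-r+1}^t\in\{0u,1u\}\}.
\]
Indeed, the identity holds with $e_t=0$ when $X_{t+1}$ is conditionally
uniform. After $0u$ or $1u$, each transition probability is multiplied by a
factor in $[1-\delta,1+\delta]$. Summing over $r\le t<n$ gives
\[
N_n(v)=(n-r)m^{-r}+g_r-g_n+\sum_{t=r}^{n-1}\bigl(g_{t+1}-\E(g_{t+1}|X_1^t)\bigr)
+\sum_{t=r}^{n-1}e_t .
\]
The first sum is a martingale with second moment at most $16\mu$. The second
has mean absolute value at most $4\delta\mu$. Finally $rm^{-r}\le1$ and
$|g_r-g_n|\le2$.
\end{proof}

In the setting of Theorem~\ref{thm:conv2}, if $n$ is of order $H/I_l$ then
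$\mu$ is of order $H/\delta^2$, and $\delta\le2^{-K}$. Hence, uniformly in $u$
and $l$,
\begin{equation}\label{eq:count}
\mu\to\infty\quad\text{and}\quad N_n(v)/\mu\to1\ \text{ in probability.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:conv2}]
An iterated logarithm is known to be unavoidable in one-parameter sequential
testing \citep{farrell}. To obtain the three terms together we use a truncated
second moment argument \citep[see][]{is}. The likelihood ratios are restricted
to time windows that make most pairs of them exactly uncorrelated.

Write $\theta=(u,l)$, $n_l=\lfloor(1-\epsilon)H/I_l\rfloor$,
$t_l=\lfloor1/(HI_l)\rfloor$ and $B=e^{(1-\epsilon/2)H}$. Since $H\to\infty$,
we may assume $t_l\le n_l$. The density of $X_1^n$ under $P_\theta$ with
respect to $U$ is $\prod_{t\le n}f_t$, where $f_t=1$ for $t\le d+1$ and
\[
f_t=1+\delta\,\sigma(X_t)\sigma(X_{t-d-1})\one\{X_{t-d}^{t-1}=u\}
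\qquad\text{for }t>d+1.
\]
Let $\zeta$ be the first $n$ at which $\prod_{t_l<t\le n}f_t>B$, and set
\[
R=\prod_{t\le t_l}f_t,\qquad
\Lambda_\theta=\prod_{t_l<t\le\zeta\wedge n_l}f_t .
\]
Then $\Lambda_\theta\le2B$ and $\E_U(\Lambda_\theta|X_1^{t_l})=1$.

We first show that $P_\theta(\zeta\le n_l)\to0$ uniformly in $\theta$. Under
$P_\theta$, the conditional mean of $\log f_t$ is $\chi(\delta)/m$ after $0u$
or $1u$, and is zero otherwise. By \eqref{eq:Il} and \eqref{eq:count}, the
compensator of $\sum_{t_l<t\le n}\log f_t$ is therefore at most
$(1-\epsilon+o_P(1))H$ for all $n\le n_l$. Since $|\log f_t|\le2\delta$, the
martingale part has second moment at most $8\delta^2m^{-d-1}n_l\le4mH$. By
Doob's inequality its maximum is $o_P(H)$, which proves the claim.

Let $F=\{L_n\ne\{\lambda\}\text{ for some }n\}$, so that $U(F)\le\alpha$. Let
$F_l$ be the same event with $n\le n_l$. By Pinsker's inequality,
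$\E_U|R-1|\le\sqrt{2t_lI_l}\le\sqrt{2/H}$. Hence, uniformly in $\theta$,
\begin{equation}\label{eq:cm}
P_\theta(F_l)\le P_\theta(\zeta\le n_l)+\E_U(R\Lambda_\theta\one_F)
\le\E_U(\Lambda_\theta\one_F)+o(1).
\end{equation}

Next write $\Lambda_\theta=\prod_t(1+\xi^\theta_t)$, where
$\xi_t^\theta=(f_t-1)\one\{t_l<t\le\zeta\wedge n_l\}$ are martingale
differences under $U$. Let $\theta'=(u',l')$. If $u\ne u'$, then
$\xi_t^\theta\xi_t^{\theta'}=0$ for all $t$. The same is true if
$l'-l\ge\log_2H$: in that case $I_{l'}\le4^{l-l'}I_l\le I_l/H^2$, so
$n_l\le t_{l'}$. In both cases
\[
\E_U(\Lambda_\theta\Lambda_{\theta'})
=\E_U\prod_t\bigl(1+\xi^\theta_t+\xi^{\theta'}_t\bigr)=1.
\]
Thus each $\Lambda_\theta$ is correlated with at most $2\log_2H+1$ of these
variables, and each covariance is at most $2B$. There are $Km^d=\alpha e^H$
indices. The average $\bar\Lambda$ of the $\Lambda_\theta$ therefore satisfies
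\[
\alpha\Var_U(\bar\Lambda)\le2(2\log_2H+1)e^{-\epsilon H/2}\to0 .
\]
By the Cauchy--Schwarz inequality,
$\E_U(\bar\Lambda\one_F)\le\alpha+(\alpha\Var_U\bar\Lambda)^{1/2}$. Averaging
\eqref{eq:cm} over $\theta$ completes the proof.
\end{proof}

The proof of Theorem~\ref{thm:main} rests on two lemmas. For a set $S$ of
strings let
\[
Y_n(S)=\sum_{s\in S,\ s\text{ observed}}
N_n(s)\,D\bigl(\hat p_n(\cdot|s)\,\|\,P(\cdot|s)\bigr).
\]
The first lemma bounds $Y_n(S)$ when the order of magnitude of each count is
prescribed. Cutting time into geometric blocks goes back to \citet{dr}, and is
used for context trees by \citet{garleo}. Products of mixture martingales are
used for sums of divergences by \citet{kk}. Our mixture lives on a grid in
square-root coordinates, which gives a constant that depends neither on $P$
nor on the counts.

\begin{lemma}\label{lem:dev}
Let $P\in\p$, let $S$ be a finite suffix-free set of memory words of $P$, and
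let $(j_s)_{s\in S}$ be nonnegative integers. For $0<\eta<1$ and $y\ge0$,
\[
P\bigl(\exists n\colon\ \lg N_n(s)=j_s\text{ for all }s\in S,\ Y_n(S)\ge y\bigr)
\le\Bigl(\frac{12}{\sqrt\eta}\Bigr)^{m|S|}e^{-(1-\eta)y}.
\]
\end{lemma}

\begin{proof}
Write $M_s=2^{j_s}$ and $p_s=P(\cdot|s)$. For $k\in\Z^{S\times A}$ let
\[
\rho^k_s(a)=\Bigl(\sqrt{p_s(a)}+\frac{k_{s,a}}{2\sqrt{M_s}}\Bigr)^2,\qquad
q^k_s(a)=\frac{\rho^k_s(a)}{\sum_b\rho^k_s(b)},
\]
with $q_s^k=p_s$ if the denominator vanishes. Define
\[
Z^k_n=\prod_{s\in S}\ \prod_{a\colon p_s(a)>0}
\Bigl(\frac{q^k_s(a)}{p_s(a)}\Bigr)^{N_n(s,a)}.
\]
At most one $s\in S$ is a suffix of $X_1^n$. If there is one, the conditional
law of $X_{n+1}$ is $p_s$. Hence $Z^k$ is a nonnegative supermartingale with
$Z^k_0=1$.

For $i\in\Z$ put $\langle i\rangle=\min(|i|,|i-1|)$, and let
\[
C=\sum_{i\in\Z}e^{-\eta\langle i\rangle^2/8}
=2\sum_{i\ge0}e^{-\eta i^2/8}\le2+\sqrt{8\pi/\eta}.
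\]
Note that $\sqrt e\,C\le12/\sqrt\eta$. The weights
$\pi(k)=C^{-m|S|}\exp(-\frac\eta8\sum_{s,a}\langle k_{s,a}\rangle^2)$ sum to
one. So $Z_n=\sum_k\pi(k)Z_n^k$ is also a nonnegative supermartingale starting
at one.

Fix $n$ with $M_s/2<N_n(s)\le M_s$ for all $s\in S$, and write
$\hat p_s=\hat p_n(\cdot|s)$. Almost surely $\hat p_s(a)=0$ whenever
$p_s(a)=0$. Choose
\[
k_{s,a}=\lceil x_{s,a}\rceil,\qquad
x_{s,a}=2\sqrt{M_s}\,\bigl(\sqrt{\hat p_s(a)}-\sqrt{p_s(a)}\bigr).
\]
Then $\langle k_{s,a}\rangle\le|x_{s,a}|$. Since
$\sum_a(\sqrt{\hat p_s(a)}-\sqrt{p_s(a)})^2\le D(\hat p_s\|p_s)$, we get
$\sum_{s,a}\langle k_{s,a}\rangle^2\le8Y_n(S)$. That is,
\begin{equation}\label{eq:prior}
\pi(k)\ge C^{-m|S|}e^{-\eta Y_n(S)}.
\end{equation}
We also have $0\le\sqrt{\rho^k_s(a)}-\sqrt{\hat p_s(a)}\le1/(2\sqrt{M_s})$.
For $0\le x\le z$,
\[
x\log(x/z)-x+z\le2(\sqrt z-\sqrt x)^2 .
\]
This is clear for $x=0$. For $x>0$ and $t=\sqrt{z/x}\ge1$ it reads
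$t^2-4t+3+2\log t\ge0$, and the left side vanishes at $t=1$ and has derivative
$2(t-1)^2/t$. Using $\log z\le z-1$ for the normalizing sum, we obtain
\[
D(\hat p_s\|q_s^k)\le\sum_a\Bigl(\hat p_s(a)\log\frac{\hat p_s(a)}{\rho_s^k(a)}
-\hat p_s(a)+\rho_s^k(a)\Bigr)\le\frac m{2M_s}.
\]
Consequently
\[
\log Z_n^k=\sum_{s\in S}N_n(s)\bigl\{D(\hat p_s\|p_s)-D(\hat p_s\|q_s^k)\bigr\}
\ge Y_n(S)-m|S|/2 .
\]
Together with \eqref{eq:prior}, this gives
$Z_n\ge(12/\sqrt\eta)^{-m|S|}e^{(1-\eta)Y_n(S)}$. The lemma follows from
Ville's inequality $P(\sup_nZ_n\ge z)\le1/z$.
\end{proof}

The second lemma shows that a suffix-free set can be described at a cost
close to $\log m$ per node, plus a cost per leaf.

\begin{lemma}\label{lem:kraft}
Let $0<\eta<1$, $z=e^{-\eta}/m$ and $y=\eta^2/2$. Then
$\sum_Sz^{|\bar S|}y^{|S|}\le\eta/m\le1$, where the sum is over all nonempty
finite suffix-free sets.
\end{lemma}

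\begin{proof}
Let $F_k$ be the sum restricted to sets of strings of length less than $k$, so
that $F_0=0$. A set $S$ is either $\{\lambda\}$, or it splits according to the
last symbol into $m$ suffix-free sets that are not all empty. Hence
$F_{k+1}=z\{y+(1+F_k)^m-1\}$. If $F_k\le\eta/m$, then
\[
F_{k+1}\le\frac{e^{-\eta}}m\Bigl(\frac{\eta^2}2+e^\eta-1\Bigr)\le\frac\eta m,
\]
because $\eta e^\eta-e^\eta+1=\int_0^\eta te^t\,dt\ge\eta^2/2$. The result
follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Part (i).} Almost surely all observed strings have positive probability.
Suppose that $bw\in T_n^\alpha\setminus\tau_P$. Then $w$ is a memory word.
Taking $q=P(\cdot|w)$ in \eqref{eq:W}, we find a nonempty suffix-free set $S$
of observed memory words such that
\begin{equation}\label{eq:bad}
(1-\eta_j)Y_n(S)>\pen_n(S)+\log(1/\alpha),\qquad j=\lg n.
\end{equation}
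Now fix $j$, a set $S$ of this kind, and integers $0\le j_s\le j$. Consider
the event that \eqref{eq:bad} holds for some $n$ with $\lg n=j$ and
$\lg N_n(s)=j_s$ for all $s\in S$. These data determine the penalty. By
Lemma~\ref{lem:dev} with $\eta=\eta_j$, the event has probability at most
\[
\alpha\,\frac{\eta_j}{j+4}\,\Bigl(\frac{e^{-\eta_j}}m\Bigr)^{|\bar S|}
\Bigl(\frac{\eta_j^2}2\Bigr)^{|S|}\prod_{s\in S}\frac1{(2+j-j_s)^2}.
\]
Sum over $(j_s)$ using $\sum_{i\ge2}i^{-2}<1$, and then over $S$ using
Lemma~\ref{lem:kraft}. This gives
\begin{equation}\label{eq:epoch}
P\bigl(T_n^\alpha\not\subseteq\tau_P\text{ for some $n$ with }\lg n=j\bigr)
\le\frac{\alpha}{(j+4)\log^2(j+4)}.
\end{equation}
The sum over $j\ge0$ is at most $\alpha/\log3<\alpha$.

\emph{Part (iii).} Let
$G_n(S)=\min_q\sum_{s\in S}N_n(s)D(\hat p_n(\cdot|s)\|q)$. For every set $S$
allowed in \eqref{eq:W},
\begin{equation}\label{eq:WG}
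W_n(w)\ge(1-\eta_j)G_n(S)-\pen_n(S).
\end{equation}
Fix $k\ge|w|$, and let $S$ consist of the strings of length $k$ and positive
probability that end in $w$. They are all observed e.a.s. The minimum in
$G_n(S)$ is attained at the pooled empirical distribution, so $G_n(S)/n$ is a
continuous function of the frequencies $N_n(s,a)/n$. By the ergodic theorem it
converges almost surely to $I_P^k(w)$. Since $\pen_n(S)=O(\log\log n)$,
$\eta_j\to0$ and $k$ is arbitrary, we get $\liminf W_n(w)/n\ge I_P(w)$.

For the other inequality take a rational $\gamma>I_P(w)$. By (i),
Theorem~\ref{thm:conv1} applies to $L_n=T_n^{\exp(-\gamma n)}$. Some child of
$w$ is observed e.a.s., and hence $W_n(w)\le\gamma n$ e.a.s.

\emph{Part (ii).} By \eqref{eq:epoch} and the Borel--Cantelli lemma,
$T_n^\alpha\subseteq\tau_P$ e.a.s. If $bw\in\tau_P$, then $bw$ is observed
e.a.s.\ and $I_P(w)>0$. So $bw\in T_n^\alpha$ e.a.s., by (iii). The assertion
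on finite trees follows at once, and the one on $d_\phi$ follows by dominated
convergence.

\emph{Part (iv).} Note that $n\to\infty$ by \eqref{eq:lln}. Write
$p_s=P(\cdot|s)$ and $\hat p_s=\hat p_n(\cdot|s)$. The martingale
$N_n(s,a)-N_n(s)p_s(a)$ has second moment at most $nP(s)$. By \eqref{eq:lln},
\[
\sum_{s\in S}N_n(s)\|\hat p_s-p_s\|_1^2=O_P(1).
\]
In particular, with probability tending to one, all entries of the $\hat p_s$
are at least $\beta/2$. The same then holds for the pooled distribution
$\bar q$ that attains $G_n(S)$. On this event Pinsker's inequality gives
$|\log(p_s(a)/\bar q(a))|\le C_\beta D(p_s\|\bar q)^{1/2}$, so that
\begin{align*}
D(\hat p_s\|\bar q)&=D(\hat p_s\|p_s)+D(p_s\|\bar q)
+\sum_a(\hat p_s(a)-p_s(a))\log\frac{p_s(a)}{\bar q(a)}\\
&\ge D(p_s\|\bar q)-C_\beta\|\hat p_s-p_s\|_1D(p_s\|\bar q)^{1/2}.
\end{align*}
Put $R=\sum_sN_n(s)D(p_s\|\bar q)$. By the Cauchy--Schwarz inequality,
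$G_n(S)\ge R-O_P(1)\sqrt R$. By \eqref{eq:lln} we have
$R\ge(1-o_P(1))nJ_P(S)$, and $nJ_P(S)\to\infty$ by \eqref{eq:threshold}. Hence
$G_n(S)\ge(1-o_P(1))nJ_P(S)$.

Let $E=\log\log n+|\bar S|\log m$. Since $P(s)\ge\beta^{|s|}$, with
probability tending to one we have $j-\lg N_n(s)\le2+|\bar S|\log_2(1/\beta)$
for all $s\in S$. Then $\kappa_n(s)=O(\log E)$. As $|S|$ is bounded, it
follows that $\pen_n(S)\le(1+o(1))E$. For every common suffix $w$ of $S$,
\eqref{eq:WG} and \eqref{eq:threshold} now give
\[
W_n(w)\ge(1+\epsilon-o_P(1))\{\log(1/\alpha)+E\}-(1+o(1))E .
\]
The right side does not depend on $w$, and it exceeds $\log(1/\alpha)$ with
probability tending to one. Finally $|S|\ge2$, because $J_P(S)>0$. So each
such $w$ has an observed child as soon as the strings of $S$ are observed.

\emph{Part (v).} Along an arbitrary sequence of pairs $(u,l)$, apply (iv) with
$S=\{0u,1u\}$ and $\beta=1/(2m)$. Condition \eqref{eq:lln} is
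\eqref{eq:count}. Since $J_P(S)=I_l$ and $|\bar S|=d+3$, relation \eqref{eq:H}
shows that \eqref{eq:threshold} holds for large $K$ with $\epsilon/2$ in place
of $\epsilon$. So, with probability tending to one, $u$ is internal in
$T_n^\alpha$ and both $0u$ and $1u$ are observed.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
A nonempty suffix-free set of observed strings ending in $v$ is either
$\{v\}$, or a union of such sets for a nonempty family of observed children of
$v$. By induction, $V_q(v)$ is the maximum over these sets $S$ of
\[
\sum_{s\in S}\bigl\{(1-\eta_j)N_n(s)D(\hat p_n(\cdot|s)\|q)-\kappa_n(s)\bigr\}
-(\eta_j+\log m)\,\bigl|\{x\in\bar S\colon x\text{ ends in }v\}\bigr|.
\]
This is a maximum of convex functions of $q$. The other nodes of $\bar S$ are
the $|v|$ proper suffixes of $v$, which gives the formula for $W_n$. The
maximum over $C$ in the recursion is the sum of the positive terms, or the
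largest term if none is positive. So each of the at most $n^2$ observed
strings costs $O(m)$ operations.
\end{proof}

For Theorem~\ref{thm:order} we need one more lemma. The arguments of
\citet{cs} and \citet{vh} for moderate orders require \emph{every} string of
length $r$ to have a typical frequency, which fails when $r$ is a large
multiple of $\log n$. With Lemma~\ref{lem:dev} it is enough to know roughly
the order of magnitude of \emph{most} counts.

\begin{lemma}\label{lem:lil}
Let $P\in\p$ be Markov of order $r^*$, and let $\epsilon>0$. Then, e.a.s.,
\[
Y_n(A^r)\le(1+\epsilon+\epsilon m^r)\log\lg n
\qquad\text{for all }r^*<r\le\lg n.
\]
\end{lemma}

\begin{proof}
The letter $C$ denotes constants that depend only on $P$, $m$ and $\epsilon$.
We first show that
\begin{equation}\label{eq:var}
\Var N_n(s)\le C\,r\,nP(s)\qquad\text{for }s\in A^r,\ r>r^*.
\end{equation}
Let $r_0=\max(r^*,1)$. The blocks of length $r_0$ and positive probability
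form an irreducible chain, with transition matrix $\Pi$ and stationary law
$\pi$. By irreducibility, $\one_{\{z\}}-\pi(z)=g-\Pi g$ for some function $g$.
Hence the sums of $\Pi^k(y,z)-\pi(z)$ over intervals of $k$ telescope, and are
uniformly bounded. Suppose $P(s)>0$. Let $\xi_t=\one\{X_{t-r+1}^t=s\}$, and
let $z$ and $y$ be the first and last $r_0$ symbols of $s$. For $0\le k<r$ we
have $\Cov(\xi_t,\xi_{t+k})\le P(s)$. For $k\ge r$,
\[
\Cov(\xi_t,\xi_{t+k})=\frac{P(s)^2}{\pi(z)}\bigl(\Pi^{k-r+r_0}(y,z)-\pi(z)\bigr).
\]
Summing over $k$ and $t$ proves \eqref{eq:var}.

Fix a large $j$ and $r^*<r\le j$, and put $\mu_s=2^jP(s)$. Call $s\in A^r$
\emph{regular} if
\[
\begin{cases}
\mu_s/4\le N_{2^{j-1}}(s)\le N_{2^j}(s)\le2\mu_s&\text{when }\mu_s\ge j^5,\\
N_{2^j}(s)\le j^9&\text{when }\mu_s<j^5.
\end{cases}
\]
We have $\E N_n(s)=(n-r)P(s)$. By \eqref{eq:var} and Chebyshev's inequality in
the first case, and by Markov's inequality in the second, each $s$ is
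irregular with probability at most $Cj^{-4}$. Let $\Omega_j$ be the event
that, for every $r^*<r\le j$, at most $m^r/j$ strings of length $r$ are
irregular. Markov's inequality and a union bound over $r$ give
$P(\Omega_j^c)\le Cj^{-2}$.

Call the vector $(\lg N_n(s))_{s\in A^r}$ the \emph{profile} at time $n$, with
the convention $\lg0=-1$. Suppose $\lg n=j$. Each entry of the profile takes
one of $j+2$ values. The entry of a regular string $s$ lies in a deterministic
set, depending on $s$ and $j$, of at most $C\log j$ values. There are at most
$2^{m^r}$ choices for the set of irregular strings. On $\Omega_j$, the profile
therefore belongs to a deterministic list of size at most
\[
2^{m^r}(C\log j)^{m^r}(j+2)^{m^r/j}\le(C'\log j)^{m^r}.
\]

Choose $\eta$ such that $(1-\eta)(1+\epsilon)=1+\epsilon/2$. For each profile
in the list, apply Lemma~\ref{lem:dev} to the set of strings with a
nonnegative entry. These strings are memory words, unless the profile has
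probability zero. We obtain
\begin{multline*}
P\bigl(\Omega_j\cap\{Y_n(A^r)>(1+\epsilon+\epsilon m^r)\log j
\text{ for some $n$ with }\lg n=j\}\bigr)\\
\le j^{-1-\epsilon/2}\bigl(Cj^{-(1-\eta)\epsilon}\log j\bigr)^{m^r}
\le j^{-1-\epsilon/2}\,2^{-m^r}
\end{multline*}
for all large $j$, uniformly in $r$. This is summable over $r$ and $j$, and
the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $c(m-1)>1$. For fixed $r$ the ergodic theorem gives $\ell_n(r)/n\to-h_r$,
where $h_r$ is the conditional entropy defined above. Since $h_r>h_{r^*}$ for
$r<r^*$, we have $\hat r_n^c\ge r^*$ e.a.s.

For $r>r^*$, the penalty of $r$ exceeds that of $r^*$ by at least
\begin{equation}\label{eq:gap}
c(m-1)\,m^{r-1}\log\log n .
\end{equation}
If $r>\lg n$ then $m^{r-1}\ge n$, while $\ell_n(r)-\ell_n(r^*)\le n\log m$. So
these orders are excluded for large $n$.

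Let $r^*<r\le\lg n$. Almost surely,
\[
\ell_n(r)=Y_n(A^r)+\sum_{t=r+1}^n\log P(X_t|X_{t-r^*}^{t-1}),\qquad
\ell_n(r^*)\ge\sum_{t=r^*+1}^n\log P(X_t|X_{t-r^*}^{t-1}).
\]
The nonzero transition probabilities are bounded below, so
$\ell_n(r)-\ell_n(r^*)\le Y_n(A^r)+Cr$. Lemma~\ref{lem:lil} and the inequality
$r\le m^{r-1}$ give, e.a.s.\ and for all these $r$ at once,
\[
\ell_n(r)-\ell_n(r^*)\le m^{r-1}\bigl\{(1+\epsilon+\epsilon m)\log\lg n+C\bigr\}.
\]
Choose $\epsilon$ with $1+\epsilon+\epsilon m<c(m-1)$. Then the right side is
less than \eqref{eq:gap} for large $n$. This proves the first assertion.

For the second assertion we work under $U$. Put $\psi=\sqrt{m/2}\,\sigma$ and
\[
x_n=\frac1{n-1}\sum_{t=2}^n\psi(X_{t-1})\psi(X_t).
\]
The summands are stationary ergodic martingale differences of variance one.
The law of the iterated logarithm for such sequences \citep{stout} states that
$\limsup nx_n^2/(2\log\log n)=1$ almost surely. Let $\nu$ and $\nu'$ be the
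empirical laws of $X_1^{n-1}$ and $X_2^n$, and let
$e_n=(\log\log n/n)^{1/2}$. Almost surely $x_n=O(e_n)$, and both $\nu$ and
$\nu'$ are within $O(e_n)$ of the uniform law.

Omitting $X_1$ can only increase the maximal log-likelihood of order zero.
Hence $\ell_n(1)-\ell_n(0)$ is at least $n-1$ times the divergence of the
empirical law of the pairs $(X_{t-1},X_t)$ from $\nu\otimes\nu'$. The
variational inequality
$D(p\|q)\ge\sum pf-\log\sum qe^f$ and a Taylor expansion give
\[
\frac{\ell_n(1)-\ell_n(0)}{n-1}
\ge x_n^2-\log\sum_{a,b}\nu(a)\nu'(b)e^{x_n\psi(a)\psi(b)}
=\frac{x_n^2}2+O(e_n^3).
\]
Thus $\limsup(\ell_n(1)-\ell_n(0))/\log\log n\ge1$ almost surely. If
$c(m-1)<1$, order one is strictly preferred to order zero infinitely often.
\end{proof}

\section*{Discussion}

One-sided inference for context trees, in the form proposed by \citet{gl}, is
possible under ergodicity alone, and a single procedure can be valid at all
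times, strongly consistent and optimal to first order. Parts (i)--(iii) of
Theorem~\ref{thm:main} need no further assumption on the process. Part (iv)
concerns laws that change with $n$, and assumes positive transition
probabilities and a law of large numbers for the counts. The converse in
Theorem~\ref{thm:conv2} is a worst-case statement about confidence sequences.
If $n$ is fixed in advance, the proof of \eqref{eq:epoch} shows that the first
term of \eqref{eq:pen} can be dropped.

The lower-order terms of the penalty have not been optimized, and they matter
at moderate sample sizes. We have not reanalysed the linguistic data of
\citet{gl}. Proposition~\ref{prop:gl} affects the calibration of their test,
but says nothing against its conclusion. Theorem~\ref{thm:order} leaves open
the boundary value $c=1/(m-1)$.

\end{document}
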